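\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\tr}{{\rm tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5cm}
\begin{center}
{\Large\bf The massless cut of the heavy quark\\[7pt]
vacuum polarization at $O(\alpha_s^4)$}
\end{center}
\vspace{1cm}
\begin{abstract}\noindent
The vacuum polarization of a heavy quark has a gluonic cut which extends down
to zero energy. So far this cut has been known only at its lowest order,
$O(\alpha_s^3)$. We calculate the complete $O(\alpha_s^4)$, or five-loop,
correction to its leading low-energy term for the gauge group $SU(N_c)$ and any
number of massless flavours. For this purpose we derive the two-loop
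coefficients of the operators which couple a photon to three gluons, and the
correlator of these operators at next-to-leading order. The result gives the
double-logarithmic infrared divergence of the fourth moment of the heavy quark
sum rules.
\end{abstract}

\newpage

Predictions for the decays of the Higgs boson and of $B$ mesons depend strongly
on the charm and bottom quark masses. One of the most accurate ways to find
these masses is to compare moments of the $e^+e^-$ annihilation cross section
with the low-energy expansion of the vacuum polarization~\cite{Novikov}. At four
loops the first three moments are known~\cite{MMMS}, as is the non-singlet part
of the fourth~\cite{MM}. The singlet part is special. Groote and
Pivovarov~\cite{GP} found that at $O(\alpha_s^3)$ it has a three-gluon cut
starting at zero energy, which makes the fourth and all higher moments diverge.
Portol\'es and Ruiz-Femen\'\i a proposed moments from which this cut is
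removed~\cite{PRF}. Its abelian version gives the width of a light vector boson
decaying into three photons, for which six power corrections and the numerical
mass dependence were obtained in Ref.~\cite{MPR}. The low-energy operator
expansion of the heavy quark current was studied further in
Refs.~\cite{PS,Meyer}. All of this work uses the one-loop coupling of the
current to three gluons. To our knowledge its two-loop correction is available
only in QED~\cite{Ritus}, and no QCD correction to the cut has been calculated.

In this note we obtain that correction for the leading term of the low-energy
expansion. We include the constant, the logarithms and the contribution of light
quarks, which enters at this order for the first time.

We use the normalization of Ref.~\cite{GP}. For the current
$j_\mu=\bar Q\gamma_\mu Q$ of a quark with pole mass $m$ we write
\begin{equation}
12\pi^2i\int\av{Tj_\mu(x)j_\nu(0)}e^{iqx}d^4x=(q_\mu q_\nu-g_{\mu\nu}q^2)\Pi(q^2),
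\end{equation}
and define the spectral density and its moments by
\begin{equation}
\rho(s)=\frac1\pi\,{\rm Im}\,\Pi(s+i0),\qquad
{\cal M}_n=\int\frac{\rho(s)ds}{s^{n+1}}.
\end{equation}
Let $\alpha_s=\alpha_s(\mu)$ be the $\overline{\rm MS}$ coupling for $n_l$
massless flavours, $C_A=N_c$, $C_F=(N_c^2-1)/2N_c$ and
$\beta_0=11C_A/3-2n_l/3$. Our result for $s\ll m^2$ is
\begin{align}\label{main}
\rho(s)=C_g\pfrac{s}{4m^2}^4\bigg\{1+\frac{\alpha_s}\pi\bigg[&\frac{1555}{153}C_F
 +\frac{12211}{2880}C_A-\frac{2297}{1020}n_l\nonumber\\
&+\frac{1511}{816}C_A\ln\frac s{m^2}-\frac34\beta_0\ln\frac s{\mu^2}\bigg]\bigg\}.
\end{align}
The omitted terms are of relative order $s/m^2$ or $\alpha_s^2$. The prefactor
\begin{equation}\label{Cg}
C_g=\frac{17}{243000}d_{abc}d_{abc}\pfrac{\alpha_s}\pi^3,\qquad
d_{abc}=2\tr(\{t^a,t^b\}t^c),
\end{equation}
is the result of Ref.~\cite{GP}.

The derivation has three steps. We integrate out the heavy quark at two loops,
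reduce the correlator of the resulting three-gluon operators to correlators of
two-gluon operators, and determine the latter. From here on we work in Euclidean
space with $d=4-2\eps$, put $a=\alpha_s/4\pi$, and absorb the bare coupling $g_0$
into the gluon field strength $G$.

We couple the current to an external abelian field with strength $F$. Colour and
charge conjugation require at least three gluons to be attached to the heavy
quark loop. An operator containing light quarks therefore has a coefficient of
order $g^5$ or smaller. Its correlator with a three-gluon operator requires two
more powers of $g$, so it contributes to $\rho$ at $O(\alpha_s^5)$ at the
earliest. The lowest gluonic operators linear in $F$ which are allowed by $C$ and
$P$ are
\begin{equation}
{\cal O}_1=d_{abc}\tr(FG^a)\tr(G^bG^c),\qquad{\cal O}_2=d_{abc}\tr(FG^aG^bG^c),
\end{equation}
where the traces are over Lorentz indices. Neither contains derivatives or colour
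commutators. Their coefficients can thus be read off from the effective
Lagrangian in constant commuting fields. Such fields solve the field equations,
so the Lagrangian is gauge independent. If we expand in the fields before
integrating, all loops of the low-energy theory are scaleless, and we obtain the
bare coefficients directly.

A quark of colour $i$ moves in the field $f_i=F+G_i$, with $\sum_iG_i=0$. We take
all these antisymmetric matrices to be block diagonal in the same $d/2$ planes.
For a field of strength $b_k$ in the plane $k$, the quartic part of the one-loop
Lagrangian~\cite{Schwinger} is
\begin{equation}\label{L1}
{\cal L}^{(1)}=\frac{2\Gamma(2+\eps)}{(4\pi)^{d/2}m_0^{4+2\eps}}
\Big(\ell_1\sum_kb_k^4+\ell_2\sum_{k<l}b_k^2b_l^2\Big),\qquad
\ell_1=-\frac1{45},\quad\ell_2=\frac19.
\end{equation}
Its $FG^3$ part is proportional to $5{\cal O}_1-14{\cal O}_2$.

At two loops the basic object is
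\begin{equation}
{\cal W}(f,f')=-\frac{g_0^2}2\int d^dx\,
\tr[\gamma_\mu S_f(x)\gamma_\nu S_{f'}(-x)]\,D_{\mu\nu}(x),
\end{equation}
where the gluon propagates in the field $f'-f$. The colour Fierz identity gives
\[
{\cal L}^{(2)}=\frac12\sum_{i,j}{\cal W}(f_i,f_j)-\frac1{2N_c}\sum_i{\cal W}(f_i,f_i).
\]
Terms of the form $FG_i^2G_j$ vanish on summation over $j$. For the $FG^3$ part
we are left with
\begin{equation}\label{colour}
{\cal L}^{(2)}=\sum_i\Big[N_c{\cal W}(F+G_i,F)-\frac1{2N_c}{\cal W}(F+G_i,F+G_i)\Big].
\end{equation}
The second term is the QED result. Only the first one is new.

The Schwinger phases of the three propagators cancel. Without them the scalar
heat kernel and the quark propagator read
\begin{align}
K_b(x,t)&=\prod_k\frac{b_k}{4\pi\sinh b_kt}\exp\Big(-\frac{b_kx_k^2}4\coth b_kt\Big),
\nonumber\\
S_b(x)&=\int_0^\infty dt\,e^{-m_0^2t}K_b(x,t)\bigg[m_0\prod_ke^{\sigma_kb_kt}
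+\sum_j\frac{b_j\,\gamma\cdot x_j}{2\sinh b_jt}\prod_{k\ne j}e^{\sigma_kb_kt}\bigg].
\end{align}
Here $x_k$ is the projection of $x$ onto the plane $k$, and $\sigma_k$ is the
spin matrix of that plane, with eigenvalues $\pm1$. In background Feynman gauge
the two circular gluon polarizations in the plane $k$ propagate with the kernels
$K_be^{\pm2b_kt}$.

Let $t_1,t_2,t_3$ be the proper times of the two quark lines and of the gluon. In
each plane put $(b^{(1)},b^{(2)},b^{(3)})=(f,-f',f'-f)$ and
$\theta_i=b^{(i)}t_i$. The Gaussian integral over that plane gives
$(4\pi)^{-2}/\Delta$, where
\begin{equation}
\Delta=\sum_{\rm cyclic}\cosh\theta_1\frac{\sinh\theta_2}{b^{(2)}}
\frac{\sinh\theta_3}{b^{(3)}},\qquad
\Delta_0=\Delta|_{b=0}=t_1t_2+t_2t_3+t_3t_1.
\end{equation}
The vertices flip the quark spin in the plane of the gluon polarization, and the
spin trace gives $\cosh(\theta_1+\theta_2-2\theta_3)$ there. A spectator plane
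gives $\cosh(\theta_1-\theta_2)$. The two factors $\gamma\cdot x_j$ must belong
to the same plane. That plane must differ from the plane of the vertices, since
$\gamma_\rho\gamma_\nu\gamma_\rho=0$ in two dimensions. With $Y=t_3/\Delta_0$ and
\begin{equation}\label{RVQ}
R=\frac{\Delta_0}\Delta\cosh(\theta_1-\theta_2),\quad
V=\frac{\Delta_0}\Delta\cosh(\theta_1+\theta_2-2\theta_3),\quad
Q=\frac{\Delta_0^2}{\Delta^2}\frac{\sinh\theta_3}{\theta_3},
\end{equation}
we obtain
\begin{equation}\label{master}
{\cal W}=-\frac{4g_0^2}{(4\pi)^d}\int\frac{d^3t\,e^{-m_0^2(t_1+t_2)}}{\Delta_0^{d/2}}
\bigg[m_0^2\sum_kV_k\prod_{l\ne k}R_l+Y\sum_{j\ne k}Q_jV_k\prod_{l\ne j,k}R_l\bigg].
\end{equation}

To expand this expression we put $h=t_1t_2t_3/\Delta_0$ and use
\begin{equation}\label{lnD}
\ln\frac{\Delta_0}\Delta=-\sum_i\theta_i^2\Big(\frac16+\frac h{3t_i}\Big)
+\sum_i\theta_i^4\Big(\frac1{180}+\frac h{45t_i}\Big)
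+\frac{h^2}{18}\Big(\sum_i\frac{\theta_i^2}{t_i}\Big)^2+O(\theta^6).
\end{equation}
For the first term of Eq.~(\ref{colour}) we have $\theta_1=(G+F)t_1$,
$\theta_2=-Ft_2$ and $\theta_3=-Gt_3$. The expansion of $X=R,V,Q$ has the form
$X=1+G^2X^0+2FGX^1+4FG^3X_4+\ldots$, with
\begin{align}
6R^0&=2t_1^2-t_3^2-2h(t_1+t_3),&6R^1&=2t_1^2+3t_1t_2-2ht_1,\nonumber\\
6V^0&=2t_1^2+12t_1t_3+11t_3^2-2h(t_1+t_3),&
6V^1&=2t_1^2+3(t_1-t_2)(t_1+2t_3)-3t_1^2-2ht_1,\nonumber\\
6Q^0&=-2t_1^2-t_3^2-4h(t_1+t_3),&6Q^1&=-2t_1^2-4ht_1.
\end{align}
Table~\ref{tab} lists the polynomials $X_4$ and the products
$X\circ X'=(X^0X'^1+X^1X'^0)/2$. We define
\begin{equation}
\av M=\frac1{\Gamma(3+2\eps)}\int d^3t\,e^{-t_1-t_2}\Delta_0^{-d/2}M.
\end{equation}
For a monomial $M=t_1^it_2^jt_3^kh^l$ of degree four, the substitution $t_1=Tx$,
$t_2=T(1-x)$, $t_3=Tx(1-x)y$ factorizes the integral into Euler beta functions,
\begin{equation}\label{int}
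\av M=B(4-i+\eps,4-j+\eps)B(k+l+1,1-k-\eps),\qquad
\av{YM}=\frac{(k+l+1)\av M}{(2+2\eps)(l+2-\eps)}.
\end{equation}

\begin{table}[t]
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.45}\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{l|cc|rrr|rrrr}
$M$&$\av M$&$\av{YM}$&$360R_4$&$360V_4$&$360Q_4$&
$72V\!\circ\!R$&$36R\!\circ\!R$&$72Q\!\circ\!V$&$72Q\!\circ\!R$\\\hline
$t_1^4$&$\frac1\eps-\frac56$&$\frac1{4\eps}-\frac13$&$-8$&$-8$&24&8&4&$-8$&$-8$\\
$t_1^3t_2$&$\frac13$&$\frac1{12}$&0&0&0&0&6&6&$-6$\\
$ht_1^3$&$\frac18$&$\frac1{24}$&$-32$&$-32$&96&$-16$&$-8$&$-8$&$-8$\\
$ht_1^2t_2$&$\frac1{24}$&$\frac1{72}$&$-30$&30&0&0&$-6$&12&$-12$\\
$h^2t_1^2$&$\frac1{60}$&$\frac1{160}$&40&40&120&8&4&16&16\\
$t_1^3t_3$&$-\frac1{4\eps}+\frac13$&$-\frac1{8\eps}+\frac{11}{48}$&0&0&0&36&0&$-36$&0\\
$t_1^2t_3^2$&$\frac1{10\eps}-\frac{13}{75}$&$\frac3{40\eps}-\frac{67}{400}$&
 $-10$&110&10&20&$-2$&$-24$&0\\
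$ht_1^2t_3$&$-\frac1{20\eps}+\frac7{600}$&$-\frac1{40\eps}+\frac9{400}$&
 $-20$&$-200$&40&$-44$&$-4$&$-76$&$-4$\\
$ht_1t_3^2$&$\frac1{20\eps}-\frac4{75}$&$\frac1{30\eps}-\frac{13}{225}$&
 10&$-110$&20&$-20$&2&$-42$&6\\
$h^2t_1t_3$&$-\frac1{60\eps}-\frac1{225}$&$-\frac1{120\eps}+\frac{29}{7200}$&
 40&40&120&8&4&16&16\\
$t_1^2t_2t_3$&$-\frac1{12\eps}+\frac1{18}$&$-\frac1{24\eps}+\frac7{144}$&
 0&$-60$&0&24&0&12&0\\
$t_1t_2t_3^2$&$\frac1{15\eps}-\frac{47}{450}$&$\frac1{20\eps}-\frac{31}{300}$&
 $-15$&$-165$&0&36&$-3$&3&$-3$\\
$ht_1t_2t_3$&$-\frac1{30\eps}+\frac1{450}$&$-\frac1{60\eps}+\frac{11}{900}$&
 $-30$&90&0&12&$-6$&36&$-12$
\end{tabular}
\caption{\label{tab}The integrals of Eq.~(\ref{int}) up to $O(\eps)$, and the
coefficient of each monomial in the polynomials obtained from Eqs.~(\ref{RVQ})
and~(\ref{lnD}). By the symmetry $t_1\leftrightarrow t_2$ of the measure,
$ht_2t_3^2$ is counted as $ht_1t_3^2$, and the terms $t_1t_3^3$ and $t_2t_3^3$
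cancel.}
\end{center}
\end{table}

The $FG^3$ part of ${\cal W}(F+G,F)$ is
\[
-\frac{4g_0^2\Gamma(3+2\eps)}{(4\pi)^dm_0^{4+4\eps}}
\Big(4I_1\sum_kF_kG_k^3+2I_2\sum_{k\ne l}F_kG_kG_l^2\Big),
\]
so that $I_1$ and $I_2$ are the analogues of $\ell_1$ and $\ell_2$. We find them
by switching on the field in one and in two planes, respectively. The remaining
$1-\eps$ or $-\eps$ planes have $R=V=Q=1$, and Eq.~(\ref{master}) gives
\begin{align}
I_1&=\av{V_4+(1-\eps)R_4}+(1-\eps)\av{Y(V_4+Q_4-\eps R_4)},\nonumber\\
I_2&=\av{2V\circ R-\eps R\circ R}
+\av{Y[2Q\circ V-2\eps(V+Q)\circ R+\eps(1+\eps)R\circ R]}.
\end{align}
Summing the columns of the table we have
\begin{align}
\av{R_4}&=-\frac{49}{2160\eps}+\frac{787}{64800},&
\av{V_4}&=-\frac{13}{2160\eps}+\frac{107}{12960},\nonumber\\
\av{Y(V_4+Q_4)}&=\frac{13}{864\eps}-\frac{697}{64800},&
72\av{V\circ R}&=\frac{31}{15\eps}-\frac{847}{450},\nonumber\\
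72\av{YQ\circ V}&=\frac7{60\eps}+\frac{82}{225}.
\end{align}
For the terms multiplied by $\eps$ only the residues are needed. They are
$-1/144$ for $\av{YR_4}$, $121/30$ for $36\av{R\circ R}$, $14/15$ for
$36\av{YR\circ R}$ and $-109/60$ for $72\av{Y(V+Q)\circ R}$. Therefore
\begin{equation}
I_1=-\frac{59}{4320\eps}+\frac{157}{6480},\qquad
I_2=\frac{131}{2160\eps}-\frac{2521}{32400}.
\end{equation}

It is convenient to pass to a helicity basis. In four dimensions, with
$b_{1,2}=b_+\pm b_-$, the bracket in Eq.~(\ref{L1}) becomes
$\ell_+(b_+^4+b_-^4)+\ell_-b_+^2b_-^2$, where
\begin{equation}
\ell_+=2\ell_1+\ell_2=\frac1{15},\qquad\ell_-=12\ell_1-2\ell_2=-\frac{22}{45}.
\end{equation}
We keep these $\eps$-independent combinations in $d$ dimensions and define
$I_\pm$ in the same way. Let $c_\pm$ be the factors by which the two structures
are multiplied relative to one loop.

The mass renormalization $m_0=m[1-aC_F(\mu^2/m^2)^\eps(3/\eps+4)]$ adds
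$aC_F(\mu^2/m^2)^\eps(12/\eps+22)$ to both factors. We split it according to
$C_F=N_c/2-1/2N_c$ and obtain
\begin{equation}
c_\pm^{\rm bare}=1+a\pfrac{\mu^2}{m^2}^\eps\bigg\{N_c\Big[-4(1+2\eps)
\frac{I_\pm}{\ell_\pm}+\frac6\eps+11\Big]-\frac{r_\pm}{2N_c}\bigg\}.
\end{equation}
The numbers $r_\pm$ are the QED corrections. Ritus~\cite{Ritus} found that the
terms $({\bf E}^2-{\bf B}^2)^2$ and $7({\bf E\cdot B})^2$ of the
Euler--Heisenberg Lagrangian acquire the factors $1+40\alpha/9\pi$ and
$1+1315\alpha/252\pi$. This means $r_+=25$ and $r_-=1955/99$. Hence
\begin{align}\label{cbare}
c_+^{\rm bare}&=1+a\pfrac{\mu^2}{m^2}^\eps\Big[N_c\Big(\frac4\eps
+\frac{1577}{180}\Big)-\frac{25}{2N_c}\Big],\nonumber\\
c_-^{\rm bare}&=1+a\pfrac{\mu^2}{m^2}^\eps\Big[N_c\Big(\frac{11}{3\eps}
+\frac{19771}{1980}\Big)-\frac{1955}{198N_c}\Big].
\end{align}

Equation~(\ref{master}) can be tested in two known cases. For $f=f'$ it gives
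$I_1=-1/(15\eps)+89/810$ and $I_2=1/(3\eps)-217/324$, which reproduce both
numbers of Ritus. The non-abelian part is tested by the terms quadratic in $G$.
Including the mass counterterm, the $N_c$ part of the two-loop shift of
$16\pi^2/g_0^2$ comes out as $\frac12aN_c[13/(3\eps)+71/18]$. The pole is the
one required by the two-loop $\beta$ function. The constant is the $N_c$ part of
the known on-shell decoupling coefficient
$\frac12(15C_F-\frac{32}9C_A)$~\cite{Grozin}.

We turn to the correlator of two operators $d_{abc}G^aG^bG^c$ at separated
points, with arbitrary Lorentz indices. At relative order $\alpha_s$ we decompose
it into connected correlators of the full field strengths. A product of two
three-point functions contains $f_{abc'}d_{abc}=0$, and contractions at a single
point are scaleless. There remain the correction $\Sigma_i$ to the two-point
function of one gluon line, and the connected four-point function of two lines
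with the third one as a spectator.

Let $\Gamma_{ij}$ be this four-point function for a colour singlet pair. Its
colour structure is a sum of products $ff$, and the product which is
antisymmetric in the two gluons at $x$ drops out. For the other products we use
\[
f_{ace}f_{bde}\delta_{ab}=C_A\delta_{cd},\qquad
f_{ace}f_{bde}d_{abh}=\tfrac12C_Ad_{cdh}.
\]
A pair inside the three-gluon operator thus contributes $\Gamma_{ij}/2$, and the
total correction is
\begin{equation}\label{pairs}
\sum_i\Sigma_i+\frac12\sum_{i<j}\Gamma_{ij}
=\frac12\sum_{i<j}(\Sigma_i+\Sigma_j+\Gamma_{ij}).
\end{equation}
Each bracket on the right is the complete correction to the correlator of the
gauge invariant operator $G^a_{\mu\nu}G^a_{\alpha\beta}$. The use of a spectator
line in configuration space is familiar from baryon correlators~\cite{GKP}. Here
the colour factor $1/2$ makes every pair gauge invariant separately.

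In $d$ dimensions $G^a_{\mu\nu}G^a_{\alpha\beta}$ has four irreducible parts.
These are the scalar $S$, the totally antisymmetric part $P$, the traceless
symmetric tensor $T$, and a part $W$ with the symmetries of the Weyl tensor. Up
to quark operators, which do not contribute at our order, each bare part equals
$1-aC_A\gamma_r/\eps$ times a finite operator, with
\begin{equation}\label{gammas}
\gamma_S=\gamma_P=0,\qquad\gamma_T=\frac{11}3,\qquad\gamma_W=6.
\end{equation}
The first three values express the one-loop finiteness of $\alpha_sG^2$, of
$\alpha_sG\tilde G$ and of the energy-momentum tensor of gluodynamics. The last
one is derived below.

Let $\hat\gamma$ multiply each part by $\gamma_r$, and put
$H=\frac12\sum_{i<j}\hat\gamma_{ij}$. We define renormalized three-gluon
operators by ${\cal O}^{\rm bare}=(1-aC_AH/\eps){\cal O}$, keeping the full $d$
dependence of $H$. With this choice Eq.~(\ref{pairs}) holds for the renormalized
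correlators as well, and these can be evaluated at $d=4$.

In matrix notation, for antisymmetric $X$ and $X'$, the usual decomposition of a
curvature-like tensor gives
\begin{align}
&\hat\gamma\,\tr G^2=0,\qquad
\hat\gamma\,G^2=\frac{11}3\Big(G^2-\frac{\tr G^2}d\Big),\nonumber\\
&\hat\gamma\,[\tr(XG)\tr(X'G)]=2\hat\gamma\,\tr(XGX'G)\nonumber\\
&\qquad=4\tr(XG)\tr(X'G)+4\tr(XGX'G)+4u\,\tr(XX'G^2)+2v\,\tr(XX')\tr G^2,
\end{align}
where
\[
u=-\frac7{3(d-2)},\qquad v=\frac{14}{3d(d-2)}-\frac6{d(d-1)}.
\]
Summing over the three pairs we find
\begin{equation}
H{\cal O}_1=(4+2v){\cal O}_1+4(1+u){\cal O}_2,\qquad
H{\cal O}_2=\Big(1+\frac v2-\frac{11}{3d}\Big){\cal O}_1+\Big(\frac{14}3+u\Big){\cal O}_2,
\end{equation}
and in particular
\begin{equation}
H(5{\cal O}_1-14{\cal O}_2)=\Big(\frac{229}{12}+\frac{175}{24}\eps\Big){\cal O}_1
-\Big(\frac{157}3+7\eps\Big){\cal O}_2+O(\eps^2).
\end{equation}
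The two helicity components of $x_1{\cal O}_1+x_2{\cal O}_2$ are proportional to
$4x_1+x_2$ and $4x_1+3x_2$. Thus $H$ multiplies the components of the one-loop
Lagrangian by $4+133\eps/36$ and $11/3-49\eps/132$. The poles in
Eq.~(\ref{cbare}) cancel, which is a further test of the two-loop calculation.
The renormalized coefficients are
\begin{align}\label{cren}
c_+&=1+a\Big[25C_F+C_A\Big(-\frac{223}{30}+4\ln\frac{\mu^2}{m^2}\Big)\Big],\nonumber\\
c_-&=1+a\Big[\frac{1955}{99}C_F+C_A\Big(\frac{239}{495}
+\frac{11}3\ln\frac{\mu^2}{m^2}\Big)\Big].
\end{align}
We introduce the three-vectors $G_\pm=({\bf B}\pm{\bf E})/2$, and likewise
$F_\pm$. The effective Lagrangian is then
\begin{equation}\label{Leff}
{\cal L}=\frac{F_+\cdot\Phi+F_-\cdot\bar\Phi}{360\pi^2m^4},\qquad
\Phi=d_{abc}G^a_+\big(3c_+G^b_+\cdot G^c_+-11c_-G^b_-\cdot G^c_-\big),
\end{equation}
where $\bar\Phi$ follows from $\Phi$ by $G_+\leftrightarrow G_-$.

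It remains to find the two-gluon correlators. Their $O(\alpha_s)$ corrections are
linear in $n_l$, which enters only through the quark loop in the gluon
propagator. Each correction is therefore the sum of two terms. The first is the
quark loop term with $-2n_l/3$ replaced by $\beta_0$. The second is proportional
to $C_A$ and equals the full correction at $\beta_0=0$.

For the first term the propagator $1/p^2$ is multiplied by
$1+\beta_0a[5/3+\ln(\mu^2/p^2)]$. In configuration space this factor becomes
$1+\beta_0a(5/3+L)$, with $L=\ln(\mu^2x^2e^{2\gamma_E}/4)$. We take two
derivatives and choose $x$ along the time axis. Omitting the unit colour matrix,
we have
\begin{equation}\label{prop}
\av{G_+^iG_-^j}=\delta^{ij}Z\Big[1+\beta_0a\Big(L+\frac16\Big)\Big],\qquad
\av{G_\pm^iG_\pm^j}=\delta^{ij}Z\frac{\beta_0a}2,\qquad
Z=\frac{g^2}{2\pi^2x^4}.
\end{equation}

For the second term we use the fact that at $\beta_0=0$ the theory is
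conformally invariant to this order~\cite{BKM}. The operators $S,P,T,W$ are
primary in the free theory. Correlators between different ones then vanish, by
conformal symmetry or by parity, and each diagonal correlator keeps its free
tensor structure. Together with Eq.~(\ref{prop}), the diagonal correlators are
the free ones multiplied by
\begin{equation}\label{kr}
1+2\beta_0a\Big(L+\frac16\Big)+aC_A(k_r-2\gamma_rL).
\end{equation}
Only four constants $k_r$ have to be determined.

We extract them from spectral densities. For a harmonic ${\cal Y}_{2j}$ of degree
$2j$ one has
\begin{equation}\label{FT}
\int d^4x\,e^{iqx}\frac{{\cal Y}_{2j}(\hat x)}{(x^2)^\delta}
=(-1)^j\pi^2\frac{\Gamma(2+j-\delta)}{\Gamma(\delta+j)}
\pfrac{q^2}4^{\delta-2}{\cal Y}_{2j}(\hat q).
\end{equation}
The discontinuity is proportional to
$(s/4)^{\delta-2}/[\Gamma(\delta+j)\Gamma(\delta-j-1)]$. For an operator of
dimension $\delta$ in the Lorentz representation $(j,0)$, the spectral density is
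therefore obtained by the replacement
\begin{equation}\label{rule}
L\to H_{\delta+j-1}+H_{\delta-j-2}-\ln\frac s{\mu^2},
\end{equation}
with $H_n=\sum_{i=1}^n1/i$. The constant is $10/3$ for $S$ and $P$, $137/60$ for
$W$, and $257/60$ for $\Phi$.

For $n_l=0$ and $\mu^2=s$, the spectral densities of $S$ and $P$ carry the
correction factors $1+\frac{73}3aC_A$ and
$1+\frac{97}3aC_A$~\cite{KKP,CKS}. For the spin-2 part of $T$ the factor is
$1-\frac{20}9aC_A$~\cite{Pivovarov}. In this last case $L$ cancels in
Eq.~(\ref{kr}), so that no Fourier transform is needed. It follows that
\begin{equation}\label{kSPT}
k_S=\frac{73}3-\frac{77}3=-\frac43,\qquad k_P=\frac{97}3-\frac{77}3=\frac{20}3,
\qquad k_T=-\frac{20}9-\frac{11}9=-\frac{31}9.
\end{equation}
The $\beta_0$ term of Eq.~(\ref{kr}) also reproduces the known light quark term
$-\frac76n_l\alpha_s/\pi$ for $S$ and $P$~\cite{CKS}.

We calculate $k_W$ by comparing $W$ with $S$ at $n_l=0$, since the two have the
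same soft and collinear singularities. We begin with the virtual correction. Let
$\omega$ be a null self-dual two-form, and write
$\phi_X=\frac12\omega_{\mu\nu}X_{\mu\nu}$. Then $\omega^2=0$,
$\omega X\omega=-\phi_X\omega$ for antisymmetric $X$, and $\phi^a_G\phi^a_G$ is a
component of $W$. Apart from terms which are scaleless on shell, its one-loop
part in background Feynman gauge is
\begin{equation}
-g_0^2\,{\rm Tr}\,\av{x|\,\pi\,\omega\,(\pi^2+2iG)^{-1}\omega\,\pi\,|x},
\end{equation}
where $\pi_\mu$ is the covariant momentum in the adjoint representation.

Take two gluons of positive helicity with $\epsilon_i\cdot p_j=0$,
$q=p_1+p_2$, field strengths $G_i$ and $\phi_i=\phi_{G_i}$. The tree matrix
element is $2\phi_1\phi_2$. The term without an explicit $G$ vanishes because
$\omega^2=0$. The terms of first and second order in the explicit $G$ give
triangles with the denominator $l^2(l+p_i)^2(l+q)^2$ and the numerators
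\[
-4iC_A(q\omega l)(\epsilon_i\cdot l\,\phi_j+\epsilon_j\cdot l\,\phi_i),\qquad
-2C_A(q\omega l)\,\phi_{[G_j,G_i]},
\]
to be summed over the two orderings $(i,j)$. Self-duality gives
$q\omega\epsilon_i=-i\phi_i$ and
$\phi_{[G_j,G_i]}(p_j\omega p_i)=-q^2\phi_1\phi_2$. In units of
$c_\Gamma(\mu^2/q^2)^\eps/16\pi^2$, with the usual one-loop factor
$c_\Gamma=1+O(\eps^2)$, the surviving parts of the integrals are
\[
l_\mu l_\nu\to\frac{\delta_{\mu\nu}}4\Big(\frac1\eps+3\Big),\qquad
l_\mu\to-\frac{p_{i\mu}}{q^2\eps^2(1-2\eps)}.
\]
The relative correction to the bare form factor is therefore
\begin{equation}\label{FF}
aC_Ac_\Gamma\pfrac{\mu^2}{q^2}^\eps\Big[-2\Big(\frac1\eps+3\Big)
-\frac2{\eps^2(1-2\eps)}\Big]
=aC_Ac_\Gamma\pfrac{\mu^2}{q^2}^\eps\Big[-\frac2{\eps^2}-\frac6\eps-14\Big].
\end{equation}
For $S$ the corresponding bracket is $-2/\eps^2+O(\eps)$~\cite{Dawson}. This
proves $\gamma_W=6$. At $\mu^2=s$ the virtual corrections to the two spectral
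densities differ by $-28aC_A$. The same calculation for $P$ changes the first
coefficient in Eq.~(\ref{FF}) from $-2$ to $4$. The bracket is then
$-2/\eps^2+4$, in agreement with the known difference $(97-73)/3=8$.

For the real emission we go to the rest frame with $s=1$. We define
$y_3=2p_1\cdot p_2$ and
${\bf K}_3=2(E_1{\bf p}_2-E_2{\bf p}_1+i\,{\bf p}_1\times{\bf p}_2)$, together
with their cyclic permutations. With $\lambda_{ij}=2\delta_{ij}-1$ and
$w=y_1y_2y_3$ one has
\begin{equation}\label{gram}
{\bf K}_i\cdot{\bf K}_j=\lambda_{ij}y_iy_j,\qquad
{\bf K}_i\cdot{\bf K}_j^*=\lambda_{ij}y_iy_j+2w.
\end{equation}
Up to a phase and a common factor, the three-gluon tree amplitudes of
$G_+\otimes G_+$ are $N/\sqrt w$, where
\begin{equation}
N_{++-}={\bf K}_3\otimes{\bf K}_3,\qquad
N_{+++}=\sum_{i,j}\lambda_{ij}{\bf K}_i\otimes{\bf K}_j.
\end{equation}
The first is the two-gluon amplitude times the eikonal factor $[12]/([23][31])$.
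The second follows by inserting the two-gluon self-dual solution~\cite{BG} into
the operator. Let $z_i$ be the product of the spinor $|i]$ with the spinor which
defines $\omega$, and put $\kappa_3=\av{12}z_1z_2$ and cyclically. The Schouten
identity then gives, for any reference spinor $\eta$,
\[
\sum_{\rm cyclic}z_3^2\,\frac{(\av{\eta1}z_1+\av{\eta2}z_2)^2}
{\av{\eta1}\av{12}\av{2\eta}}
=\frac{\sum_{i,j}\lambda_{ij}\kappa_i\kappa_j}{\av{12}\av{23}\av{31}},
\]
and $\kappa_i$ is the component of ${\bf K}_i$ selected by $\omega$.

The traces of the two tensors are $y_3^2$ and $1$. These are the familiar
amplitudes for $S$. For $W$ we need the traceless parts. Normalized to the Born
term, their squares are $\frac32\tr NN^*-\frac12|\tr N|^2$. With
$e_2=\sum_{i<j}y_iy_j$, Eq.~(\ref{gram}) gives
\[
y_3^4+6wy_3^2+6w^2\qquad\mbox{and}\qquad1-18w-24we_2+54w^2
\]
for the two helicity configurations. We sum over the position of the negative
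helicity and subtract the result for $S$. The difference of the real corrections
is finite,
\begin{equation}
\frac{2aC_A}3\int_0^1dy_1\int_0^{1-y_1}dy_2\,(-12-36e_2+72w)=-\frac{33}5aC_A,
\end{equation}
where the prefactor is fixed by the soft gluon limit. The coefficient of $aC_A$
in the spectral density of $W$ is thus $73/3-28-33/5=-154/15$. From
Eqs.~(\ref{kr}) and~(\ref{rule}) we conclude that
\begin{equation}\label{kW}
k_W=-\frac{154}{15}-\frac{22}3\Big(\frac{137}{60}+\frac16\Big)+12\cdot\frac{137}{60}
=-\frac56.
\end{equation}

We can now assemble the correlator of $\Phi$. Since the colour factor is totally
symmetric, we may treat the six components of $G_\pm$ as commuting variables.
Wick contractions are then counted by the product
$(\varphi,\psi)=\varphi(\partial)\psi|_{G=0}$. At leading order a component of
$\Phi$ is $3{\cal A}-11{\cal B}$, with ${\cal A}=G_+^i(G_+\cdot G_+)$ and
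${\cal B}=G_+^i(G_-\cdot G_-)$. These polynomials are orthogonal, with
$({\cal A},{\cal A})=10$ and $({\cal B},{\cal B})=6$. Hence
$(\Phi,\Phi)=90+726=816$, and the two structures have the weights $w_+=15/136$
and $w_-=121/136$. The coefficients in Eq.~(\ref{cren}) supply the factor
\begin{equation}\label{match}
w_+c_+^2+w_-c_-^2=1+a\Big[\frac{6220}{153}C_F+C_A\Big(-\frac{281}{360}
+2\bar\gamma\ln\frac{\mu^2}{m^2}\Big)\Big],\qquad
\bar\gamma=4w_++\frac{11}3w_-=\frac{1511}{408}.
\end{equation}

The constants $k_r$ enter through ${\cal K}=\frac12\sum_{i<j}\hat k_{ij}$, where
$\hat k$ multiplies each part of a pair by $k_r$. The parts $S$ and $P$ are
$G_+^2\pm G_-^2$. Therefore $\hat kG_\pm^2=\bar kG_\pm^2+k'G_\mp^2$, with
$\bar k=(k_S+k_P)/2=8/3$ and $k'=(k_S-k_P)/2=-4$. Summed over pairs, the
projector onto $G_+^2$ is $\frac16G_+^2\partial_+^2$, where
$\partial_\pm=\partial/\partial G_\pm$. It has the eigenvalue $5/3$ on
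${\cal A}$, which leaves $4/3$ for $W$. We obtain
\begin{equation}
{\cal KA}=\frac{5\bar k+4k_W}6{\cal A}+\frac56k'{\cal B},\qquad
{\cal KB}=\frac{\bar k+2k_T}2{\cal B}+\frac12k'{\cal A},
\end{equation}
and, with Eqs.~(\ref{kSPT}) and~(\ref{kW}),
\begin{equation}
(\Phi,{\cal K}\Phi)=15(5\bar k+4k_W)+363(\bar k+2k_T)-330k'=-\frac{188}3.
\end{equation}
The equal-helicity contraction in Eq.~(\ref{prop}) contributes only to
$\av{\Phi\Phi}$. Its combinatorial factor is
\[
\big((G_+\cdot\partial_-+G_-\cdot\partial_+)\Phi,\bar\Phi\big)=-198-330+352=-176.
\]
Apart from the factor in Eq.~(\ref{match}), the correlators are
\begin{align}\label{corr}
\av{\Phi^i\bar\Phi^j}&=816\,d_{abc}d_{abc}Z^3\delta^{ij}
\Big\{1+3\beta_0a\Big(L+\frac16\Big)-aC_A\Big(\frac{47}{612}+2\bar\gamma L\Big)\Big\},
\nonumber\\
\av{\Phi^i\Phi^j}&=816\,d_{abc}d_{abc}Z^3\delta^{ij}\Big\{-\frac{11}{102}\beta_0a\Big\}.
\end{align}

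For a general direction of $x$, the first of these is a harmonic with $j=1$ and
the second has $j=0$. Let $U_{+-}$ and $U_{++}$ be the coefficients of
$\delta^{ij}$ in their Fourier transforms, with $q$ along the time axis. In this
frame the external field is purely electric, $F_-=-F_+$. The second order in
Eq.~(\ref{Leff}) then gives
\begin{equation}
\Pi=\frac{6\pi^2}{(360\pi^2m^4)^2}\,(U_{+-}-U_{++}).
\end{equation}
At $\delta=6$ the transform in Eq.~(\ref{FT}) has the logarithmic term
$-\pi^2q^8\ln q^2/(2^8\,4!\,5!)$ for $j=0$, and $2/3$ of this for $j=1$. The
leading order reproduces Eq.~(\ref{Cg}). The term $U_{++}$ adds the relative
correction $\frac32\cdot\frac{11}{102}\beta_0a=\frac{11}{68}\beta_0a$. Using
Eq.~(\ref{rule}) for the logarithm in $U_{+-}$ and including Eq.~(\ref{match}),
we find the total relative correction
\begin{equation}
a\bigg[\frac{6220}{153}C_F+\beta_0\Big(\frac{267}{20}+\frac{11}{68}
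-3\ln\frac s{\mu^2}\Big)+C_A\Big(-\frac{281}{360}-\frac{47}{612}
-\frac{257}{30}\bar\gamma+2\bar\gamma\ln\frac s{m^2}\Big)\bigg].
\end{equation}
Inserting $\beta_0$ and $\bar\gamma$ gives Eq.~(\ref{main}). The remaining
explicit $\mu$ dependence compensates the running of $\alpha_s^3$ in $C_g$, as it
must.

For $SU(3)$ and $\mu^2=s$ the result reads
\begin{equation}\label{QCD}
\rho(s)=\frac{17}{18225}\pfrac{\alpha_s}\pi^3\pfrac s{4m^2}^4
\Big\{1+\frac{\alpha_s}\pi\Big[26.27-2.252\,n_l+5.555\ln\frac s{m^2}\Big]\Big\}.
\end{equation}
A large part of the constant is due to the use of the pole mass. In terms of the
$\overline{\rm MS}$ mass $\bar m(\bar m)$ the number $26.27$ becomes $15.60$.

For $n_l=0$ there is no mixing with quark operators. The eigenvalues of $H$ then
sum all leading logarithms: at $\mu^2=s$ the curly bracket becomes
$w_+\xi^{24/11}+w_-\xi^2$, with $\xi=\alpha_s(m)/\alpha_s(\sqrt s)$. The QED case
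corresponds to $C_F=1$, $C_A=n_l=0$ and $d_{abc}d_{abc}=16$. Its correction
factor $1+1555\alpha/153\pi$ already follows from Ref.~\cite{Ritus}.

Equation~(\ref{main}) determines the leading singularity of the five-loop vacuum
polarization at the origin. Put $\mu=m$ and write the square bracket in
Eq.~(\ref{main}) as $K_0+K_1\ln(s/m^2)$, so that $K_0$ is its constant term and
$K_1=n_l/2-733C_A/816$. The leading non-analytic term of $\Pi$ is
\begin{equation}\label{Pi}
\Pi(q^2)\Big|_{\rm non\mbox{-}an}=C_g\pfrac{q^2}{4m^2}^4
\bigg[\Big(1+\frac{\alpha_s}\pi K_0\Big)\ln\frac{m^2}{-q^2}
-\frac{\alpha_s}{2\pi}K_1\ln^2\frac{m^2}{-q^2}\bigg].
\end{equation}
The moments with $n\le3$ therefore remain infrared finite at five loops. With a
lower cutoff $s_0$, the divergent part of $(4m^2)^4{\cal M}_4$ is $C_g$ times the
square bracket of Eq.~(\ref{Pi}) at $-q^2=s_0$. This is the divergence which a
five-loop version of the subtraction in Ref.~\cite{PRF} has to remove from the
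fourth moment. Equation~(\ref{main}) also gives the next-to-leading order
hadronic width of a light vector boson which couples only to the heavy quark.

These are statements about the coefficients of the perturbative series. A
numerical use of Eq.~(\ref{QCD}) requires $\sqrt s$ to lie well above the
hadronic scale. One should also keep in mind the light quark operators with
coefficients of order $\alpha_s^3/m^2$ found in Ref.~\cite{PS}. Their
contribution to $\rho$ is of order $\alpha_s^6s^2/m^4$. It lies two orders beyond
our accuracy, but it is less suppressed by the heavy quark mass.

In summary, we have extended the leading low-energy term of the massless cut in
the heavy quark vacuum polarization from four to five loops. The new ingredients
are the non-abelian parts of the two-loop coefficients in Eq.~(\ref{cren}) and
the three-gluon correlator in Eq.~(\ref{corr}). The reduction in
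Eq.~(\ref{pairs}) and the constants $k_r$ apply to any Lorentz structure of the
operator $d_{abc}G^aG^bG^c$.

\end{document}
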